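\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}

\title[An elementary proof of a Liouville-type theorem]
{An elementary proof of a Liouville-type theorem with superquadratic growth in the gradient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filippucci, Pucci and Souplet proved that positive bounded solutions of
$-\Delta u=u^q|\nabla u|^p$ in $\R^n$ are constant when $p\ge2$ and $q>0$.
We give a proof which uses only the first and second derivative tests at a maximum point.
It compares the solution with the translates of one of its powers, and requires no
gradient estimate, mean value property or Harnack inequality.
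For the associated elliptic systems, the same argument removes the assumption that the
gradients are bounded.
\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the Liouville property for the equation
\begin{equation}\label{eq}
-\Delta u=u^q|\nabla u|^p\quad\text{in }\R^n,
\end{equation}
with $n\ge1$, $p\ge2$ and $q>0$. Two classical problems belong to the same family.
The choice $p=0$ gives the Lane--Emden equation, for which Gidas and Spruck \cite{GS}
ruled out positive solutions when $n\ge3$ and $1<q<(n+2)/(n-2)$.
The choice $q=0$ gives the diffusive Hamilton--Jacobi equation, whose entire classical
solutions are constant for $p>1$ by a theorem of Lions \cite{Li}.
The product of the two nonlinearities was investigated for $p<2$ by Bidaut-V\'eron,
Garc\'ia-Huidobro and V\'eron \cite{BGV}.

Our aim is a short proof of the following theorem of Filippucci, Pucci and Souplet
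\cite[Theorem~1.1]{FPS}. Throughout, classical means of class $C^2$.

\begin{thm}\label{thm1}
If $p\ge2$ and $q>0$, then every positive bounded classical solution of \eqref{eq} is constant.
\end{thm}

\begin{rem}
(a) The proof in \cite{FPS} first shows, by a local Bernstein argument, that
$u^{q+1}|\nabla u|^{p-2}$ is bounded. It follows that $(u-\inf u)^s$ is subharmonic for
large $s$, and the conclusion is reached through spherical averages.
The gradient bound accounts for most of the work. The difficulty lies in the case $p>2$,
since for $p=2$ a change of unknown turns $u$ into a harmonic function.

\smallskip

(b) Bidaut-V\'eron \cite{BV} removed the boundedness assumption and treated the
$m$-Laplacian, by combining a Bernstein estimate with Harnack-type inequalities.
For later developments, including work of Lu and Zhu on general product nonlinearities,
see \cite{WYZ,SWZ} and the references there.
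Our argument does use the boundedness of $u$, and we do not reprove these extensions.

\smallskip

(c) The work closest to ours in method is that of Bhakta, Biswas and Filippucci
\cite[Theorem~3]{BBF}, which follows an idea used for nonlocal equations by Biswas,
Quaas and Topp \cite{BQT}. They avoid Bernstein estimates by means of the Ishii--Lions
method \cite{IL}. In this way they prove that bounded solutions are constant for a class of
equations driven by a sum of two $m$-Laplacians, with no sign condition on the
right-hand side. Applied to the Laplacian, their method gives Theorem~\ref{thm1} for $p>2$.
\end{rem}

Here is the idea of our proof. Normalize $u$ to a function $w$ with $\inf w=0$ and
$\sup w=1$. For large $s$, the function $z=w^s$ satisfies $\Delta z\ge|\nabla z|^2/s$
wherever $|\nabla u|\le1$, and this needs no estimate. We then maximize $z(x+h)-w(x)$
over $x$ and $h$, with a penalty $\eps|h|$ on the translation and a much weaker penalty on $x$.
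Since $z\le w$, the best translation is not zero, so the gradient of $z$ at $x+h$ has
length exactly $\eps$. This is small enough for the above inequality to apply, and large
enough to make $\Delta z$ of order at least $\eps^2$, which conflicts with $\Delta w\le0$.

The auxiliary function $w^s$ is taken from \cite{FPS}. Doubling the variables is a standard
device for viscosity solutions \cite{CIL}, and it is combined with a linear penalty and a
change of unknown in the weak Bernstein method of Barles \cite{Ba}. The use of a small
penalty to prove Liouville theorems for equations with gradient terms is found in
\cite{BQT,BBF}. What we add is the comparison of two \emph{different} functions, $w^s$
and $w$. In the Ishii--Lions method the solution is compared with itself, and the contradiction
comes from the strict concavity of a modulus of continuity, through an inequality between the
Hessians at two points. Here we need neither a concave modulus nor a matrix inequality,
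and the penalty $\eps|h|$ is differentiated only once.

\medskip

As the equation is never differentiated, the proof applies unchanged to the systems
\begin{equation}\label{sys}
\begin{cases}
-\Delta u=f(x,u,v,\nabla u,\nabla v)&\text{in }\R^n,\\
-\Delta v=g(x,u,v,\nabla u,\nabla v)&\text{in }\R^n,
\end{cases}
\end{equation}
considered in \cite{FPS}, where $f,g:\R^n\times[0,\infty)^2\times\R^n\times\R^n\to[0,\infty)$.

\begin{thm}\label{thm2}
Suppose that for every $M>0$ there is $K>0$ such that, for all $x,\xi,\zeta\in\R^n$ and
$u,v\in[0,M]$,
\begin{equation}\label{hypsys}
\begin{aligned}
uf(x,u,v,\xi,\zeta)&\le K|\xi|^2&&\text{if }|\xi|\le1,\\
vg(x,u,v,\xi,\zeta)&\le K|\zeta|^2&&\text{if }|\zeta|\le1.
\end{aligned}
\end{equation}
Then every nonnegative bounded classical solution of \eqref{sys} is constant.
\end{thm}

\begin{rem}
In \cite[Theorem~1.2(i)]{FPS} the inequalities \eqref{hypsys} are required for all $\xi$ and $\zeta$.
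Theorem~\ref{thm2} covers the system
\[
-\Delta u=u^{q_1}v^{r_1}|\nabla u|^{p_1},\qquad
-\Delta v=v^{q_2}u^{r_2}|\nabla v|^{p_2}\qquad\text{in }\R^n
\]
for all $p_i\ge2$ and $q_i,r_i\ge0$. Except when $p_1=p_2=2$, this system is treated in
\cite{FPS} under the additional assumption that $\nabla u$ and $\nabla v$ are bounded.
\end{rem}

\section{Proofs}

Both theorems are immediate consequences of one lemma.

\begin{lem}\label{lem}
Let $u\in C^2(\R^n)$ be nonnegative and bounded, with $\Delta u\le0$ in $\R^n$.
Suppose that, for some $K>0$,
\begin{equation}\label{hyp}
-u\Delta u\le K|\nabla u|^2\quad\text{wherever }|\nabla u|\le1.
\end{equation}
Then $u$ is constant.
\end{lem}

\begin{proof}
Assume that $d:=\sup u-\inf u>0$, and set
\[
w=\frac{u-\inf u}{d},\qquad s=K+2,\qquad z=w^s.
\]
Then $0\le z\le w\le1$, $\inf w=0$, $\sup z=1$ and $\Delta w\le0$.
Wherever $|\nabla u|\le1$, we have $-w\Delta w\le-d^{-2}u\Delta u\le K|\nabla w|^2$
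by \eqref{hyp}, and therefore
\begin{equation}\label{sub}
\Delta z=sw^{s-2}\bigl[(s-1)|\nabla w|^2+w\Delta w\bigr]
\ge sw^{s-2}|\nabla w|^2\ge\frac{|\nabla z|^2}{s}.
\end{equation}

For $0<\eps\le1/d$, consider the continuous function
\[
\Phi(x,h)=z(x+h)-w(x)-\eps|h|-\eps^3|x|^2,\qquad x,h\in\R^n.
\]
It tends to $-\infty$ as $|x|+|h|\to\infty$, so it attains its maximum at some point
$(x_0,h_0)$. Fix $a,b\in\R^n$, independent of $\eps$, with $z(b)-w(a)>1/2$.
For all small $\eps$ we have
\[
\Phi(x_0,h_0)\ge\Phi(a,b-a)>1/2.
\]
Hence $z(y_0)>1/2$, where $y_0=x_0+h_0$. Moreover $h_0\ne0$, because
$\Phi(x,0)\le z(x)-w(x)\le0$ for all $x$.
The conditions $\nabla_h\Phi=0$ and $\Delta_x\Phi\le0$ at $(x_0,h_0)$ now give
\begin{equation}\label{max}
|\nabla z(y_0)|=\eps,\qquad \Delta z(y_0)\le\Delta w(x_0)+2n\eps^3\le2n\eps^3.
\end{equation}

At $y_0$ we have $sw^{s-1}\ge2z>1$, so that
$|\nabla u|=d|\nabla w|\le d|\nabla z|=d\eps\le1$.
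Thus \eqref{sub} holds at $y_0$, and with \eqref{max} it yields
\[
\eps^2/s\le2n\eps^3.
\]
This is false for small $\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let $M=\sup u$. By \eqref{eq}, we have $\Delta u\le0$. Since $p\ge2$,
\[
-u\Delta u=u^{q+1}|\nabla u|^p\le M^{q+1}|\nabla u|^2\quad\text{wherever }|\nabla u|\le1.
\]
By Lemma~\ref{lem}, $u$ is constant.
\end{proof}

\begin{rem}
The proof of the lemma uses \eqref{hyp} only at $y_0$, where $w\ge z>1/2$ and hence
$u>M/2$. Taking for $K$ the maximum of $t^{q+1}$ on $[M/2,M]$, we therefore obtain
Theorem~\ref{thm1} for every real $q$. This includes the range $q>1-p$ noted in \cite{FPS}.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Choose $M>0$ with $u,v\le M$. As $f,g\ge0$, we have $\Delta u\le0$ and $\Delta v\le0$.
By \eqref{hypsys}, each of $u$ and $v$ satisfies \eqref{hyp}.
Lemma~\ref{lem} shows that both are constant.
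\end{proof}

\end{document}
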